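# Dispersion for Schrödinger equations with BV coefficients: the sharp threshold and the optimal short-time loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H=-\partial_x a\,\partial_x$ on $\mathbb R$, with $a$ of bounded variation and $\inf a>0$. Banica conjectured that $\|e^{-itH}\|_{L^1\to L^\infty}\le C|t|^{-1/2}$. Beli, Ignat and Zuazua proved this for $\operatorname{Var}\log a<2\pi$ and asked whether that condition is sharp. We disprove the conjecture and show that $2\pi$ is the exact threshold. For every BV coefficient we prove the $|t|^{-1/2}$ bound at large times, and a bound $|t|^{-\gamma}$ with $\gamma<1$ at short times. No single $\gamma<1$ works for all coefficients.

## 1. Introduction

Call $a:\mathbb R\to\mathbb R$ *admissible* if it has bounded variation and $\inf a>0$. Put $V(a)=\operatorname{Var}\log a$. Let $H=-\partial_xa\,\partial_x$ be the self-adjoint operator with form $\int a|u'|^2$ on $H^1(\mathbb R)$. We write $\|\cdot\|_{p'\to p}$ for the operator norm from $L^{p'}$ to $L^p$, where $1/p+1/p'=1$. The dispersive estimate is
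$$\|e^{-itH}\|_{1\to\infty}\le C|t|^{-1/2},\qquad t\ne0.\tag{D}$$

### Previous results

- Banica [1] proved (D) for step functions with finitely many jumps. She conjectured it for all admissible $a$ (see also the introduction of [5]).
- Burq and Planchon [5] proved the Strichartz estimates for all admissible $a$, by a method that avoids (D). The counterexamples in [5, 6] have infinite variation.
- Beli, Ignat and Zuazua [2, Theorem 1.2] proved (D) when $V(a)<2\pi$. For a related estimate for the *wave* equation, they showed that the constant is not uniform among step functions with any prescribed $V(a)\ge2\pi$. They state as an open problem whether their Schrödinger theorem is sharp.

To my knowledge, no admissible counterexample to (D) was known, and no large-time $L^1\to L^\infty$ decay was known for general admissible $a$.

### New results

**Theorem 1 (the threshold).** For every $V\ge2\pi$ there is a continuous nondecreasing admissible $a$, with $a'$ compactly supported and $V(a)=V$, such that
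$$\limsup_{t\downarrow0}\,t^{1/2}\|e^{-itH}\|_{1\to\infty}=\infty .$$
If monotonicity is dropped, $a$ can be taken with values in any prescribed nondegenerate interval of $(0,\infty)$.

**Theorem 2 (bounds without smallness).**

(a) For every $V<\infty$ there is $\gamma=\gamma(V)\in(\frac12,1)$ such that every admissible $a$ with $V(a)\le V$ satisfies
$$\|e^{-itH}\|_{1\to\infty}\le C_a\begin{cases}|t|^{-1/2},&|t|\ge1,\\ |t|^{-\gamma},&0<|t|\le1.\end{cases}$$

(b) If $a$ is admissible and the measure $a'$ has no singular continuous part, then (D) holds.

**Theorem 3 (the loss is optimal).** For every $\varepsilon>0$ there is a continuous nondecreasing admissible $a$, with $a'$ compactly supported, such that
$$\limsup_{t\downarrow0}\,t^{1-2/p-\varepsilon}\,\|e^{-itH}\|_{p'\to p}=\infty\qquad\text{for all }2<p\le\infty .$$

Theorem 2 and interpolation give the short-time bound $|t|^{-(1-2/p)}$. By Theorem 3, the exponent $1-2/p$ is the best one valid for all admissible coefficients. It is twice the free exponent $1/2-1/p$. In particular, the free $L^{p'}\to L^p$ estimate fails in this class for every $p>2$, although the Strichartz estimates hold.

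### Method and credit

A jump of $a$ is a semi-permeable membrane of the kind studied by Bobrowski, Pilipenko and Ratajczyk [4]. We use two ideas from that paper:

1. A system of membranes can be reduced to free motion by Kelvin's method of images [4, §5].
2. Coalescing membranes act as one membrane, whose odds are the product of their odds [4, Theorem 3.1(a)].

The images reduce $e^{-itH}$ to a single Fourier multiplier. We then observe that at resonant frequencies even distant membranes obey the coalescence rule. The quadratic Schrödinger phase can be tuned to select exactly these resonances.

The tuning uses the Gauss sum identity behind the Talbot effect [3]. Rationally independent layers were used for the wave equation in [2]. The proof of Theorem 2(a) adapts Newman's proof of Wiener's lemma [7].

Throughout, $\hat f(k)=\int e^{-iky}f(y)\,dy$ and $D=-i\partial_y$.

## 2. Reduction to a Fourier multiplier

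Set $y=\int_0^xa^{-1/2}$ and $\rho(y)=a(x)^{1/2}$. Then $dx=\rho\,dy$ and $H=-\rho^{-1}\partial_y\rho\,\partial_y$. Define the finite signed measure
$$\mu=\tfrac12\,d\log\rho,\qquad v=\|\mu\|=V(a)/4 .$$
Any finite real $\mu$, together with a value $\rho(-\infty)>0$, comes from an admissible $a$. The change of variables is bi-Lipschitz. Hence $a'$ has a singular continuous part if and only if $\mu$ does.

Write $\mu$ as a push-forward
$$\mu=Y_*(\sigma(s)\,ds),\tag{1}$$
with $Y:(0,v)\to\mathbb R$ nondecreasing and $\sigma:(0,v)\to\{\pm1\}$ measurable. One can take for $Y$ the quantile function of $|\mu|$, and $\sigma=(d\mu/d|\mu|)\circ Y$. This section applies to any representation (1), including those with $\|\mu\|<v$.

### Finitely many membranes

Suppose $\mu=\sum_{j=1}^Nm_j\delta_{y_j}$ with $y_1<\dots<y_N$. Between the atoms, write solutions of
$$-(\rho u')'=k^2\rho u\tag{2}$$
as $u=\rho^{-1/2}(\xi e^{iky}+\eta e^{-iky})$. Both $u$ and $\rho u'$ are continuous. Therefore crossing $y_j$ multiplies $(\xi,\eta)^{\mathsf T}$ by $\exp(m_jJ(e^{2iky_j}))$, where
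$$J(z)=\begin{pmatrix}0&z^{-1}\\ z&0\end{pmatrix}.$$
For $z$ in the torus $\mathbb T^N$ put
$$\mathcal A(z)=\big[e^{m_NJ(z_N)}\cdots e^{m_1J(z_1)}\big]_{22}.$$
Each factor preserves $|\eta|^2-|\xi|^2$, so $|\mathcal A|\ge1$. Since $J(\pm1)=\pm J(1)$, we have the *coalescence rule*
$$\mathcal A(\epsilon)=\cosh\Big(\sum_j\epsilon_jm_j\Big),\qquad\epsilon\in\{\pm1\}^N.\tag{3}$$

### The series of images

Return to a general $\mu$. On the simplex $0<s_1<\dots<s_n<v$ put
$$d\sigma_n=\sigma(s_1)\cdots\sigma(s_n)\,ds,\qquad \ell_n=2\sum_{j=1}^n(-1)^jY(s_j).$$
For $\operatorname{Im}k\ge0$ define $P_0(y,k)=e^{-iky}$ and
$$P_n(y,k)=\int\mathbf 1_{\{Y(s_n)\le y\}}\,e^{ik(\ell_n-(-1)^ny)}\,d\sigma_n,\qquad \psi_-=\rho^{-1/2}\sum_{n\ge0}P_n,$$
$$A(k)=1+\sum_{n\ge2\text{ even}}\int e^{ik\ell_n}\,d\sigma_n.\tag{4}$$
Since $Y$ is monotone, $\ell_n\ge0$ for even $n$. For the same reason, $\ell_n-(-1)^ny\ge-y$ whenever $Y(s_n)\le y$. Thus $|P_n|\le e^{y\operatorname{Im}k}v^n/n!$, and both series converge and are continuous in $k$.

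Define $\psi_+$ by the same construction after the reflection $y\mapsto-y$. Then $|\psi_+|\le Ce^{-y\operatorname{Im}k}$.

**Lemma 4.** The functions $\psi_\pm$ solve (2), and $\rho(\psi_-\psi_+'-\psi_-'\psi_+)=2ikA(k)$. For real $k$ we have $|A(k)|\ge1$. If $Y$ takes only the values $y_1,\dots,y_N$, then $A(k)=\mathcal A(e^{2iky_1},\dots,e^{2iky_N})$.

*Proof.* First let $Y$ take finitely many values. The product of the transfer matrices is the flow of
$$\frac d{ds}\binom\xi\eta=\sigma(s)J(e^{2ikY(s)})\binom\xi\eta .$$
Expand the solution with initial value $(0,1)^{\mathsf T}$ in its Picard series. The odd terms $P_n$ sum to $\xi e^{iky}$, the even ones sum to $\eta e^{-iky}$, and the final value of $\eta$ is (4). So $\psi_-$ solves (2), with
$$\rho\psi_-'=-ik\rho^{1/2}\sum_n(-1)^nP_n .$$
To the right of all atoms, $\psi_+=\rho^{-1/2}e^{iky}$. Evaluating there gives the Wronskian.

In general, approximate $Y$ pointwise by nondecreasing functions with finitely many values, keeping $\sigma$ and $\rho(-\infty)$ fixed. By dominated convergence, $A(k)$ converges. The functions $\rho$, $\psi_\pm$ and $\rho\psi'_\pm$ converge locally boundedly outside a countable set of $y$. The system $u'=w/\rho$, $w'=-k^2\rho u$, the Wronskian identity and the bound $|A|\ge1$ all pass to the limit. ∎

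On the real line put
$$T=1/A,\qquad U_t=U_{\mu,t}=T(D)\,e^{-itD^2}.$$
Note that $|T|\le1$.

**Proposition 5.** There are operators $E_\pm$, bounded on $L^r$ for all $1\le r\le\infty$, such that
$$\int(e^{-itH}f)\,g\,\rho\,dy=\int(U_tE_-f)\,E_+g\,dy,\qquad f,g\in L^2.\tag{5}$$
Suppose that $Y$ takes values in $[0,1]$, that $f$ is supported in $(-\infty,0)$, and that $g$ is supported in $(1,\infty)$. Then $E_-f=\rho(-\infty)^{1/2}f$ and $E_+g=\rho(+\infty)^{1/2}g$.

*Proof.* Let $E_-f$ be the sum of the images of $f$:
$$E_-f(x)=(\rho^{1/2}f)(x)+\sum_{n\ge1}\int\big(\mathbf 1_{[Y(s_n),\infty)}\,\rho^{1/2}f\big)\big((-1)^n(x+\ell_n)\big)\,d\sigma_n .$$
Minkowski's inequality gives $\|E_-f\|_r\le e^v\|\rho^{1/2}f\|_r$. Define $E_+$ by reflection. The last assertion of the proposition is immediate.

By density it suffices to prove (5) for bounded, compactly supported $f,g$. For these, Fubini's theorem gives
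$$\int\psi_-(y,k)f\rho\,dy=\widehat{E_-f}(k),\qquad\int\psi_+(y,k)g\rho\,dy=\widehat{E_+g}(-k).\tag{6}$$

For $\operatorname{Im}k>0$ and $A(k)\ne0$, Lemma 4 shows that $(H-k^2)^{-1}$ has kernel $\frac i{2k}\Theta(k)$ with respect to $\rho\,dy$, where
$$\Theta(k)=A(k)^{-1}\,\psi_+(\max(x,y),k)\,\psi_-(\min(x,y),k).$$
This kernel extends continuously to real $k\ne0$. Also $H\ge0$, and $0$ is not an eigenvalue. By Stone's formula, the left side of (5) equals
$$\frac1{2\pi}\int_0^\infty e^{-itk^2}\iint\big(\Theta(k)+\Theta(-k)\big)\,g(x)f(y)\,\rho(x)\rho(y)\,dx\,dy\,dk .$$

Consider the function
$$x\mapsto T(k)\big[\psi_+(x,k)\psi_-(y,k)-\psi_-(x,k)\psi_+(y,k)\big].$$
It solves (2) with data $u=0$, $\rho u'=2ik$ at $x=y$. By uniqueness it is odd in $k$. We may therefore replace $\Theta(k)$ by $T(k)\psi_+(x,k)\psi_-(y,k)$ for all $x,y$ without changing $\Theta(k)+\Theta(-k)$.

By (6), the integral becomes
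$$\frac1{2\pi}\int_{\mathbb R}e^{-itk^2}T(k)\,\widehat{E_-f}(k)\,\widehat{E_+g}(-k)\,dk .$$
This converges absolutely and equals the right side of (5). ∎

## 3. Proof of Theorem 2

By Proposition 5 it suffices to bound $\|U_t\|_{1\to\infty}$.

Let $\mathcal M$ be the Banach algebra of Fourier transforms of finite measures, with the total variation norm. If $h\in\mathcal M$, then $h(D)$ has norm at most $\|h\|_{\mathcal M}$ on $L^1$. Hence
$$\|h(D)e^{-itD^2}\|_{1\to\infty}\le\|h\|_{\mathcal M}\,|t|^{-1/2}.\tag{7}$$
By (4), $\|A\|_{\mathcal M}\le\cosh v$.

**Part (b).** We use the theorem of Wiener and Pitt [8]: if a finite measure $\alpha$ has no singular continuous part and $\inf|\hat\alpha|>0$, then $1/\hat\alpha\in\mathcal M$.

Take $Y$ to be the quantile function of $|\mu|$. The $n$th term of (4) is the transform of a measure dominated by a convolution of $n$ dilated or reflected copies of $|\mu|$. Measures without singular continuous part are closed under convolution, domination and norm limits. So $T\in\mathcal M$, and (7) applies.

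**Part (a).** Let $\|h\|_{C^2}=\sum_{j\le2}\|h^{(j)}\|_\infty$. We first show that
$$\|h(D)e^{-itD^2}\|_{1\to\infty}\le C\|h\|_{C^2}\,L,\qquad L=\max(|t|^{-1/2},|t|^{-1}).\tag{8}$$
By smooth truncation and strong convergence on $L^2$, we may assume that $h$ has compact support. Completing the square only translates $h$, so it suffices to bound $\int e^{-itk^2}h(k)\,dk$.

Split this integral with a smooth cutoff equal to $1$ on $|k|\le L$ and supported in $|k|\le2L$. The inner part is at most $CL\|h\|_\infty$. After two integrations by parts, the outer part is at most
$$C\|h\|_{C^2}\,t^{-2}\int_L^\infty(k^{-4}+k^{-3}+k^{-2})\,dk\le C\|h\|_{C^2}L,$$
because $t^{-2}\le\min(L^2,L^3,L^4)$. This proves (8).

Put $\Lambda=\cosh(V/4)$, $\delta=1/(4\Lambda^2)$ and $Z=1-\Lambda^{-2}|A|^2$. Then
$$\|Z\|_{\mathcal M}\le2,\qquad0\le Z\le1-4\delta,\qquad T=\Lambda^{-2}\,\overline A\,\sum_{n\ge0}Z^n ,$$
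and the series converges uniformly. It remains to sum the numbers
$$z_n=\|Z^n(D)e^{-itD^2}\|_{1\to\infty}.$$

Write $Z=Z_0+Z_1$, where $Z_0$ is the transform of a compactly supported measure and $\|Z_1\|_{\mathcal M}\le\delta$. Then $Z_0$ has bounded derivatives and $|Z_0|\le1-3\delta$. Consequently
$$\|Z_0^j\|_{C^2}\le C_a(1+j)^2(1-3\delta)^j.$$
The binomial formula and (8) give
$$z_n\le C_a(1+n)^2(1-2\delta)^nL\le C_a'(1-\delta)^nL .$$
Summing over $n$ proves the case $|t|\ge1$.

For $|t|\le1$ we also use the bound $z_n\le2^n|t|^{-1/2}$ from (7). Choose $\theta\in(0,1)$, depending only on $V$, with $2^\theta(1-\delta)^{1-\theta}<1$. The weighted geometric mean of the two bounds gives $\sum z_n\le C_a|t|^{-1+\theta/2}$. Take $\gamma=1-\theta/2$. ∎

## 4. From finite systems of membranes to a single coefficient

Let $X_v$ be the set of positive measures of mass $v$ on $[0,1]$. With the weak topology it is compact and metrizable. Each $\mu\in X_v$, with $\rho(-\infty)=1$, defines a nondecreasing admissible $a$ with $V(a)=4v$ and $a'$ compactly supported. Denote its operator by $H_\mu$. If $\mu$ has no atoms, $a$ is continuous.

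**Lemma 6.** Fix $2\le p\le\infty$ and $\gamma\in\mathbb R$. Suppose every $\mu\in X_v$ is a weak limit of finitely supported $\mu_n\in X_v$ for which there are $t_n>0$ with
$$t_n\to0,\qquad t_n^\gamma\,\|U_{\mu_n,t_n}\|_{p'\to p}\to\infty .$$
Then there is a residual set of $\mu\in X_v$ that have no atoms and satisfy
$$\limsup_{t\downarrow0}\,t^\gamma\|e^{-itH_\mu}\|_{p'\to p}=\infty.$$

*Proof.* Let $Q(\mu,t)$ be the supremum of $|\int(U_{\mu,t}f)g|$ over $f\in C_c^\infty(-\infty,0)$ and $g\in C_c^\infty(1,\infty)$ with $\|f\|_{p'}=\|g\|_{p'}=1$. It has three properties.

(i) *We have $Q(\mu,t)\le C_v\|e^{-itH_\mu}\|_{p'\to p}$.* This follows from Proposition 5.

(ii) *The function $Q(\cdot,t)$ is lower semicontinuous.* Weak convergence of measures implies almost everywhere convergence of their quantile functions. By (4), it implies pointwise convergence of $T$. Since $|T|\le1$, each pairing $\int(U_{\mu,t}f)g$ is continuous in $\mu$.

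(iii) *If $\mu$ has finite support and $t>0$, then $Q(\mu,t)=\|U_{\mu,t}\|_{p'\to p}$.* By Dirichlet's approximation theorem there are $k_l\to+\infty$ with $e^{2ik_ly_j}\to1$ at every atom $y_j$. Hence $T(\cdot+k_l)\to T$. Given any $f,g\in C_c^\infty(\mathbb R)$, put
$$f_l(y)=e^{ik_ly}f(y+tk_l),\qquad g_l(y)=e^{-ik_ly}g(y-tk_l).$$
These have the same norms as $f$ and $g$. For large $l$ they have the supports required in the definition of $Q$. Moreover,
$$e^{itk_l^2}\int(U_tf_l)\,g_l=\frac1{2\pi}\int T(k+k_l)\,e^{-itk^2}\hat f(k)\,\hat g(-k)\,dk\longrightarrow\int(U_tf)\,g .$$
This proves (iii).

The sets $\{\mu:\ t^\gamma Q(\mu,t)>j\text{ for some }0<t<1/j\}$ are open by (ii). They are dense by (iii) and the hypothesis. The sets $\{\mu:\ \mu(\{y\})<1/j\text{ for all }y\}$ are also open and dense. Intersect all these sets over $j\in\mathbb N$ and apply (i). ∎

## 5. Proof of Theorem 1

Let $v=V/4\ge\pi/2$. By Baire's theorem, it suffices to verify the hypothesis of Lemma 6 with $p=\infty$ and $\gamma=\frac12$.

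Every $\mu\in X_v$ is a weak limit, as $N\to\infty$ through even integers, of measures
$$\mu_N=\frac vN\sum_{j=1}^N\delta_{y_j},\qquad0<y_1<\dots<y_N<1,$$
where $y_1,\dots,y_N$ depend on $N$ and are algebraically independent over $\mathbb Q$.

The function $F=1/\mathcal A$ is smooth on $\mathbb T^N$. So $F(z)=\sum_{\alpha\in\mathbb Z^N}c_\alpha z^\alpha$ with $\sum|c_\alpha|<\infty$. By Lemma 4, $U_{\mu_N,t}$ is convolution with the continuous function
$$x\mapsto(4\pi it)^{-1/2}\sum_\alpha c_\alpha\, e^{i(x+2\alpha\cdot y)^2/(4t)} .$$
Evaluating at $x=0$ gives
$$\sqrt{4\pi t}\,\|U_{\mu_N,t}\|_{1\to\infty}\ge\Big|\sum_\alpha c_\alpha\, e^{i(\alpha\cdot y)^2/t}\Big|.\tag{9}$$

The products $y_jy_l$ with $j\le l$ are linearly independent over $\mathbb Q$. By Kronecker's theorem there is a sequence $t\downarrow0$ along which
$$e^{iy_j^2/t}\to i\quad\text{for all }j,\qquad e^{iy_jy_l/t}\to1\quad\text{for }j<l.\tag{10}$$
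Along this sequence the sum in (9) tends to
$$I_N=\sum_\alpha c_\alpha\, i^{\alpha_1^2+\dots+\alpha_N^2}.$$

For every integer $n$,
$$i^{n^2}=\frac{1+i}2+\frac{1-i}2(-1)^n .$$
Applying this in each coordinate gives
$$I_N=\sum_{\epsilon\in\{\pm1\}^N}F(\epsilon)\prod_{j=1}^N\frac{1+i\epsilon_j}2 .$$
Only the resonant values $F(\epsilon)$ remain. By the coalescence rule (3), $F(\epsilon)=\operatorname{sech}(\frac vN\sum\epsilon_j)$.

Now use the Fourier representation
$$\operatorname{sech}x=\frac12\int_{\mathbb R}e^{isx}\operatorname{sech}\frac{\pi s}2\,ds\tag{11}$$
and the identity $\sum_{\epsilon=\pm1}\frac{1+i\epsilon}2e^{i\epsilon\theta}=\cos\theta-\sin\theta$. They yield
$$I_N=\frac12\int_{\mathbb R}\Big(\cos\frac{sv}N-\sin\frac{sv}N\Big)^N\operatorname{sech}\frac{\pi s}2\,ds .$$
For even $N$ the integrand is nonnegative. By Fatou's lemma,
$$\liminf_{N\to\infty}I_N\ge\frac12\int_{\mathbb R}e^{-sv}\operatorname{sech}\frac{\pi s}2\,ds=\infty,$$
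because $v\ge\pi/2$.

Choose $t_N\in(0,1/N)$ for which the right side of (9) is at least $I_N-1$. This verifies the hypothesis of Lemma 6 and proves the first assertion.

**Prescribed range.** Fix a large even integer $L$ and let $\sigma(s)=(-1)^{\lfloor Ls/v\rfloor}$. To a measure in $X_v$ with quantile function $Y$, associate instead the coefficient defined by $Y_*(\sigma\,ds)$.

Then $\log a-\log a(-\infty)$ takes values in $[0,4v/L]$, and $a(-\infty)$ can be fixed freely. If the measure has no atoms, $Y$ is injective, so $a$ is continuous and $V(a)=4v$. The proof of Lemma 6 is unchanged.

Take $N$ to be a multiple of $L$. The atom at $y_j$ then has mass $\sigma_jv/N$ with $\sigma_j=\pm1$. Since $\sigma_jJ(z)=J(\sigma_jz)$, each $c_\alpha$ is multiplied by $\prod\sigma_j^{\alpha_j}$. In (10), require $e^{iy_j^2/t}\to\sigma_ji$ instead. Because $\sigma_j^{\alpha_j+\alpha_j^2}=1$, the limit is the same $I_N$. ∎

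**Remark.** The proof produces step functions with fixed bounds and $V(a)=2\pi$ for which $t^{1/2}\|e^{-itH}\|_{1\to\infty}$ is arbitrarily large. A dilation of $x$ moves the relevant time to $t=1$. So the constants in Theorem 2 cannot be bounded in terms of $\inf a$, $\sup a$ and $V(a)$ alone.

## 6. Proof of Theorem 3

We build a medium whose transmission coefficient $T$ correlates with $e^{itk^2}$ on a large set of resonant frequencies.

**Proposition 7.** Let $q\ge2$ be an integer, $b=8q$ and $v\ge2\pi^2q$. Every $\mu\in X_v$ is a weak limit of finitely supported $\mu_n\in X_v$ with the following property. There are times $0<t_n\le b^{-2n}$ and a constant $c>0$ such that, for all large $n$ and all $2\le p\le\infty$,
$$\|U_{\mu_n,t_n}\|_{p'\to p}\ge c\,4^{-11n}\,t_n^{-(1-2/p)} .$$

*Proof.* Constants may depend on $q$ and $v$, but not on $n$. Put
$$M=b^{2n},\qquad K=4^n,\qquad\lambda=4\pi K^3,\qquad t=t_n=\frac{2\pi}{M\lambda^2},\qquad\beta=\frac v{nq}.$$

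**Step 1: the quadratic phase in terms of digits.** Let $d_0,\dots,d_{2n-1}$ be independent random variables, each the difference of two independent uniform variables on $\{1,\dots,q\}$. Then $|d_j|\le q-1$ and $\mathbb P(d_j=0)=1/q$. Their characteristic function $\chi(\theta)=\mathbb Ee^{i\theta d_j}$ is nonnegative. Define
$$\kappa=\frac12+\sum_{j<2n}d_jb^j,\qquad x_l=b^{-l}\Big(\frac12+\sum_{j<l}d_jb^j\Big)\quad(1\le l\le2n).$$
These satisfy
$$|x_l|\le\tfrac14,\qquad x_l\equiv\kappa/b^l\pmod1,\qquad d_l=bx_{l+1}-x_l\quad(l<2n),\tag{12}$$
and $|\kappa|\le M/4$.

We have $\kappa/b^n=x_n+\sum_{j<n}d_{n+j}b^j$, and $b^jx_n\equiv x_{n-j}\pmod 1$ for $0\le j<n$. Squaring gives
$$\frac{\kappa^2}M\equiv x_n^2+2\Phi\pmod1,\qquad\Phi=\sum_{j=0}^{n-1}d_{n+j}\,x_{n-j}.\tag{13}$$
Note that $|\Phi|\le nq$.

The variables $x_1,\dots,x_n$ depend only on $d_0,\dots,d_{n-1}$. Therefore
$$\Gamma(\theta):=\mathbb E\big[e^{i\theta\Phi}\,\big|\,d_0,\dots,d_{n-1}\big]=\prod_{l=1}^n\chi(\theta x_l)\ge0 .$$
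Also $\Gamma(\theta)\ge\cos1$ for $|\theta|\le1/(nq)$. By (11) and (13),
$$\operatorname{Re}\mathbb E\big[\operatorname{sech}(\beta\Phi)\,e^{-2\pi i\kappa^2/M}\big]=\frac12\int\mathbb E\big[\cos(2\pi x_n^2)\,\Gamma(s\beta-4\pi)\big]\operatorname{sech}\frac{\pi s}2\,ds .$$
The integrand is nonnegative, since $\cos(2\pi x_n^2)\ge\cos(\pi/8)$. Keep only the interval $|s-4\pi/\beta|\le1/v$, on which $|s\beta-4\pi|\le1/(nq)$. This gives
$$\operatorname{Re}\mathbb E\big[\operatorname{sech}(\beta\Phi)\,e^{-2\pi i\kappa^2/M}\big]\ge c\,e^{-2\pi^2/\beta}\ge c\,e^{-n}.\tag{14}$$

**Step 2: encoding $\Phi$ in a probability measure.** The triangle wave
$$\tau(u)=\frac2{\pi^2}\sum_{r\ge1\text{ odd}}\frac{(-1)^{(r-1)/2}}{r^2}\sin2\pi ru$$
has period $1$ and equals $u$ on $[-\frac14,\frac14]$. The absolute values of its coefficients sum to $\frac14$. Let $\tau_K$ be the partial sum over $r\le K$, so that $|\tau-\tau_K|\le1/K$. Define
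$$\phi(u)=\frac1{nq}\sum_{j=0}^{n-1}\Big[b\,\tau_K\Big(\frac u{b^{n+j+1}}\Big)-\tau_K\Big(\frac u{b^{n+j}}\Big)\Big]\tau_K\Big(\frac u{b^{n-j}}\Big).$$
By (12), $\tau(\kappa/b^l)=x_l$. Hence
$$v\phi(\kappa)=\beta\Phi+O(1/K).\tag{15}$$

The function $\phi$ is real and even. So it is a finite sum $\sum c_\omega e^{2\pi i\omega u}$ with real coefficients $c_\omega$. Its frequencies satisfy $|\omega|\le K$, and
$$\sum|c_\omega|\le\frac{b+1}{16q}\le1.$$

Define a probability measure $\nu$ on $[0,4K)$ as follows:

- if $c_\omega>0$, put mass $c_\omega$ at $K+\omega$;
- if $c_\omega<0$, put mass $|c_\omega|$ at $K+\omega+1$;
- split the remaining mass equally between $0$ and $1$.

Since $\kappa\in\frac12+\mathbb Z$ and $K$ is even,
$$\int e^{\pm2\pi i\kappa\omega}\,d\nu(\omega)=\phi(\kappa).\tag{16}$$

**Step 3: the medium.** Let $Y$ be the quantile function of $\mu$. For $1\le j\le K$ put
$$w_j=K^{-2}\Big(\big\lfloor(K^2-K)\,Y\big((j-\tfrac12)v/K\big)\big\rfloor+j-1\Big).$$
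These are strictly increasing points of $K^{-2}\mathbb Z\cap[0,1)$. Each is within $2/K$ of the corresponding quantile. Set
$$\mu_n=\frac vK\sum_{j=1}^K\int\delta_{w_j+\omega/(4K^3)}\,d\nu(\omega).$$
This measure consists of $K$ clusters of atoms, lying in the disjoint intervals $[w_j,w_j+K^{-2})$. It belongs to $X_v$, and $\mu_n\to\mu$ weakly.

Take $k=\lambda\kappa$. At the atom $y=w_j+\omega/(4K^3)$ we have $e^{2iky}=e^{2\pi i\kappa\omega}$. By (16), the transfer matrix of each cluster is
$$I+\frac vK\,\phi(\kappa)J(1)+O(K^{-2}).$$
The product of the $K$ cluster matrices is therefore $\exp(v\phi(\kappa)J(1))+O(1/K)$. Thus $A(\lambda\kappa)=\cosh(v\phi(\kappa))+O(1/K)$. Using $|A|\ge1$ and (15), we obtain
$$T(\lambda\kappa)=\operatorname{sech}(\beta\Phi)+O(1/K),\tag{17}$$
uniformly over the values of $\kappa$.

**Step 4: the test functions.** Let $m(k)=T(k)e^{-itk^2}$ and $R=\lambda M$. The measure $\mu_n$ is supported in $[0,1]$, so all the lengths $\ell$ occurring in (4) lie in $[0,2]$. Hence $|T'|\le|A'|\le2\cosh v$. Also $2tR\le1$. It follows that $|m'|\le C$ on $[-R,R]$.

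Put
$$\Psi(k)=K\,\mathbb E\,\big(1-K|k-\lambda\kappa|\big)_+ .$$
This function is supported in $[-R,R]$, and $\int m\Psi=\mathbb E\,m(\lambda\kappa)+O(1/K)$. Since $t\lambda^2=2\pi/M$, (14) and (17) give, for large $n$,
$$\Big|\int m\Psi\Big|\ge c\,e^{-n}-C4^{-n}\ge4^{-n}.$$

Let $f$ be the inverse Fourier transform of $\Psi$. It equals $e^{i\lambda y/2}\prod_{j<2n}\chi(\lambda b^jy)$ times a nonnegative Fejér kernel. So $e^{-i\lambda y/2}f\ge0$, and
$$\|f\|_1=\Psi(\lambda/2)=K\,\mathbb P(\kappa=\tfrac12)=Kq^{-2n}=4^{4n}/M .$$

Fix a Schwartz function $h$ with $\hat h=1$ on $[-1,1]$, and put $g(y)=Rh(Ry)$. Then $\|g\|_{p'}\le CR^{1/p}$. Since $f=f*g$, we also have $\|f\|_{p'}\le CR^{1/p}\|f\|_1$. Finally, $\int(U_tf)g=\frac1{2\pi}\int m\Psi$. Therefore
$$\|U_t\|_{p'\to p}\ge c\,4^{-5n}MR^{-2/p}=c\,4^{-5n}\lambda^{-1}\Big(\frac{2\pi}{\lambda t}\Big)^{1-2/p}\ge c'\,4^{-11n}\,t^{-(1-2/p)}.\qquad∎$$

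*Proof of Theorem 3.* Choose $q$ so that $b^\varepsilon>4^{11}$, and take $v=2\pi^2q$. Since $t_n^{-\varepsilon/2}\ge b^{n\varepsilon}$, Proposition 7 verifies the hypothesis of Lemma 6 for each $p$, with $\gamma=1-2/p-\varepsilon/2$.

Intersect the resulting residual sets over all rational $p>2$. This gives an atomless $\mu\in X_v$ such that
$$\limsup_{t\downarrow0}\,t^{1-2/p-\varepsilon/2}\|e^{-itH_\mu}\|_{p'\to p}=\infty\qquad\text{for all rational }p>2.\tag{18}$$

Suppose that, for some $p\in(2,\infty]$, we had $\|e^{-itH_\mu}\|_{p'\to p}\le Ct^{-(1-2/p)+\varepsilon}$ for all small $t>0$. Choose a rational $p_1\in(2,p)$ with
$$\theta:=\frac{1-2/p_1}{1-2/p}\ge\frac12.$$
Riesz–Thorin interpolation with the $L^2$ bound gives
$$\|e^{-itH_\mu}\|_{p_1'\to p_1}\le Ct^{-(1-2/p_1)+\theta\varepsilon}.$$
This contradicts (18). ∎
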